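\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmi}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\cone}{cone}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
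\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ol}{\overline}
\newcommand{\RGc}{R\Gamma_{\mathrm{c}}}
\newcommand{\Hc}{H_{\mathrm{c}}}

\begin{document}

\title{Hecke operators, permutations of legs\\ and Kottwitz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Imai's convolution formula for the cohomology of
moduli spaces of local shtukas, and of its application to the Kottwitz
conjecture for inner forms of $\mathrm{GL}_3$ in all the cases where the
latter is true. For the application, the vanishing of the $(n+1)$-st
exterior power of an $n$-dimensional space replaces the duality morphisms
and the spectral action used in earlier proofs. The argument covers every
cocharacter if the parameter is cuspidal. In the remaining cases, which
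concern characters of a division algebra, we compute the cohomology and
find that the statement has to be corrected.
\end{abstract}

\section*{Introduction}

According to the Kottwitz conjecture, the local Langlands correspondence
can be read off from the cohomology of moduli spaces of local shtukas.
In \cite{Ima}, Imai proves a convolution formula for this cohomology and
applies it to inner forms of $\GL_3$. The purpose of this paper is to
simplify the proofs of both results.

Let $G$ be a connected reductive group over a $p$-adic field $F$. Two
elements $b,b'$ of the Kottwitz set $B(G)$ and a representation $V$ of
${}^LG$ give a complex $\RGc(\Sht^V_{b,b'})$ of representations of
$G_b(F)\times G_{b'}(F)\times W_F$. We write $\Hc^*(\Sht^V_{b,b'})$ for
the alternating sum of its cohomology groups, and we replace $V$ by $\mu$
in the notation if $V$ is the representation $r_\mu$ attached to a
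cocharacter $\mu$. The definitions of this complex and of the characters
$\delta_b$ are those of \cite{Ima}, and are recalled in \S\ref{sec:coh}.

\begin{thmi}[Corollary \ref{cor:formula}]\label{thmi:formula}
Let $V_1,\ldots,V_m$ be representations of ${}^LG$ and let
$b_0,b_m\in B(G)$. Then
\begin{align*}
 \sum_{(b_1,\ldots,b_{m-1})\in I}
 H_*\Bigl(\prod_{i=1}^{m-1}G_{b_i}(F),\
 &\bigotimes_{i=1}^{m}\Hc^*(\Sht^{V_i}_{b_{i-1},b_i})\otimes
 \bigotimes_{i=1}^{m-1}\delta_{b_i}\Bigr)\\
 &=\sum_U\Hom_{{}^LG}(U,V_1\otimes\cdots\otimes V_m)\otimes
 \Hc^*(\Sht^U_{b_0,b_m})
\end{align*}
as virtual representations of $G_{b_0}(F)\times G_{b_m}(F)\times W_F$.
Here $U$ runs over the irreducible representations of ${}^LG$, and $I$ is
the finite set of tuples for which every $\Sht^{V_i}_{b_{i-1},b_i}$ is
non-empty.
\end{thmi}

The case where $G$ is quasi-split and $V_i=r_{\mu_i}$ is
\cite[Theorem 1]{Ima}; see Remark \ref{rem:index} for the indexing of the
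right hand side. The derived version is Proposition \ref{prop:decomp}.
As in \cite{Ima}, we cut a composite of Hecke operators along the strata
of $\Bun_G$. We then identify the pieces by one formal lemma, using only
that Hecke operators preserve colimits. No convolution morphism between
spaces of shtukas and no study of the relative homology of torsors is
needed.

For the application, let $G$ be an inner form of $\GL_3$, and let $b$ be a
basic element with $\Sht^\mu_{1,b}\neq\emptyset$. Let $\varphi$ be a
discrete $\ell$-adic L-parameter, with associated representations $\pi$ of
$G(F)$ and $\pi_b$ of $G_b(F)$. For minuscule $\mu$,
\cite[Theorem 2]{Ima} asserts an isomorphism
\begin{equation}\label{eq:K}\tag{K}
 \cH^*\bigl(R\Hom_{G(F)}(\RGc(\Sht^\mu_{1,b}),\pi)\bigr)\simeq
 \pi_b\boxtimes(r_\mu\circ\varphi)
\end{equation}
of representations of $G_b(F)\times W_F$.

\begin{thmi}[Corollary \ref{cor:GL3}]\label{thmi:GL3}
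The isomorphism \eqref{eq:K} exists in each of the following cases:
\begin{enumerate}
\item $\varphi$ is cuspidal, that is, irreducible, and $\mu$ is arbitrary.
\item $G$ is split and $\mu$ is minuscule.
\item $\mu$ is central.
\end{enumerate}
\end{thmi}

The substance is in the first case, when $G$ and $G_b$ come from the two
different division algebras of degree $3$. We keep Imai's idea of joining
them by two Lubin--Tate modifications. The difficulty is then to tell the
exterior square from the symmetric square, which is done in
\cite[\S6]{Ima} by constructing a duality morphism and comparing it with
the commutativity constraint of the Satake category. We instead take one
matrix coefficient of the identity $\bigwedge^{n+1}V=0$. Apart from the
basic properties of Hecke operators, the only input is the cohomology of
the Lubin--Tate tower, which is an input in \cite{Ima} as well.

Theorem \ref{thmi:GL3} does not contain every case of
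\cite[Theorem 2]{Ima}. This cannot be avoided:

\begin{thmi}[Corollary \ref{cor:false}]\label{thmi:false}
Assume that $\mu$ is minuscule and that we are in none of the cases of
Theorem \ref{thmi:GL3}. Then \eqref{eq:K} is false. More precisely:
\begin{enumerate}
\item If $G_b$ is not split, the two sides have the same
semisimplification, but only the right hand side is indecomposable.
\item If $G_b$ is split, even the semisimplifications differ.
\end{enumerate}
\end{thmi}

In the first case the cohomology lies in even degrees, so the Kottwitz
conjecture does hold in the Grothendieck group. The second case comes
from the calculation of Schneider--Stuhler \cite{SS}. Of the results on
$\GL_2$ in \cite[Theorem 3]{Ima}, we recover only the Kottwitz conjecture
for cuspidal parameters.

In \S\ref{sec:sheaf}, we list the facts that we take from Fargues--Scholze
\cite{FS}. In \S\ref{sec:coh} and \S\ref{sec:formula}, we prove Theorem
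\ref{thmi:formula}. In \S\ref{sec:perm}, we give the exterior power
argument, and in \S\ref{sec:Kot} we deduce Theorem \ref{thmi:GL3}; these
two sections do not use Theorem \ref{thmi:formula}. In \S\ref{sec:St}, we
prove Theorem \ref{thmi:false}.

For cuspidal parameters, the Kottwitz conjecture is known for all $\GL_n$
by work of Hansen \cite{Han} and Ansch\"utz--Le Bras \cite{ALB}, which
relies on the spectral action and on the trace formula of \cite{HKW}. See
\cite{HJ} and \cite{Ngu} for further results based on the spectral action.
Our Proposition \ref{prop:perm} is an elementary substitute for that
action at an irreducible parameter, and its proof has several ancestors.
Schur's lemma is applied to two Lubin--Tate modifications in the proof of
\cite[Theorem IX.7.4]{FS}. Symmetric groups are used to pass from the
first Hecke operator to the others in \cite[\S1]{FGV}, where equivariance
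is a hypothesis. The antisymmetrizer identity is familiar from
pseudo-characters \cite{Tay} and from the Eichler--Shimura relation in
\cite{Laf}.

\subsection*{Notation}
Let $\bF_q$ be the residue field of $F$. We fix $\ell\neq p$ and a square
root of $q$ in $\Lambda=\ol{\bQ}_\ell$. Stacks are taken over
$\ol{\bF}_q$. For a locally pro-$p$ group $H$, let $D(H)$ be the derived
$\infty$-category of smooth representations over $\Lambda$. We write
$(-)^\vee$ for the smooth dual and $\cH^*=\bigoplus_i\cH^i$ for total
cohomology. In \eqref{eq:K}, the complex $R\Hom$ is formed at each finite
level for $G_b(F)$, followed by the direct limit. Since the theorems
concern equivariant maps between cohomology groups, we may and do regard
$W_F$ as an abstract group when it acts on a complex.

\section{Sheaves on $\Bun_G$}\label{sec:sheaf}

\subsection{Strata}
We put $\cD=\cD_{\mathrm{lis}}(\Bun_G,\Lambda)$. It is a full subcategory
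of the derived category of solid sheaves, on which every pullback $f^*$
has a left adjoint $f_\natural$ satisfying base change and the projection
formula \cite[Proposition VII.3.1]{FS}. The set of points of $\Bun_G$ is
$B(G)$, and the Newton order defines open substacks
$\Bun_G^{<b}\subset\Bun_G^{\leq b}$ with finitely many points. We use the
following facts from \cite[Propositions VII.7.1--VII.7.3]{FS}.
\begin{itemize}
\item Pullback along $h_b\colon[*/G_b(F)]\to\Bun_G^b$ identifies the
lisse sheaves on the stratum $\Bun_G^b$ with $D(G_b(F))$. The resulting
stalk functors $i_b^*\colon\cD\to D(G_b(F))$ preserve colimits and are
jointly conservative.
\item The functor $i_b^*$ has a left adjoint
$i_{b\sharp}=f_{b\natural}q_b^*$, and $i_b^*i_{b\sharp}\simeq\mathrm{id}$.
Here $f_b\colon\cM_b\to\Bun_G$ is the standard chart, which has image in
$\Bun_G^{\leq b}$, and $q_b\colon\cM_b\to[*/G_b(F)]$ is its projection.
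\end{itemize}
For an open immersion $j\colon S\to\Bun_G$ and $A\in\cD$, we put
$A_S=j_\natural j^*A$. It has the stalks of $A$ on $S$ and zero stalks
elsewhere. The extension by zero from a stratum is
\[
 i_{b!}M=\cone\bigl((i_{b\sharp}M)_{\Bun_G^{<b}}\to i_{b\sharp}M\bigr).
\]
This functor preserves colimits. By base change, it agrees with the one in
\cite[\S3]{Ima}, the stalk of $i_{b!}M$ at $b$ is $M$, and the pullback of
$i_{b!}M$ along a map whose image avoids $b$ is zero.

\begin{lem}\label{lem:cut}
If $S$ is a finite open subset, the functor $A\mapsto A_S$ has a finite
filtration with graded pieces $i_{b!}i_b^*$ for $b\in S$.
\end{lem}
\begin{proof}
Exhaust $S$ by open subsets $S_k$, adding one point $b$ at each step. The
cone $C$ of $A_{S_{k-1}}\to A_{S_k}$ has stalk $i_b^*A$ at $b$ and zero
stalks elsewhere. Thus $C_{\Bun_G^{<b}}=0$, and the counit
$i_{b\sharp}i_b^*C\to C$ induces a natural map $i_{b!}i_b^*A\to C$. It is
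an isomorphism on stalks.
\end{proof}

\subsection{Hecke operators}
Let ${}^LG=\widehat{G}\rtimes Q$, where $Q$ is the finite quotient through
which $W_F$ acts on $\widehat{G}$. By \cite[Theorem IX.0.1]{FS}, for each
finite set $J$ there is a $\Lambda$-linear monoidal functor $V\mapsto T_V$
from $\Rep(({}^LG)^J)$ to the $\Lambda$-linear colimit-preserving
endofunctors of $\cD$ with an action of $W_F^J$. These functors are
compatible with maps of finite sets. In particular, for
$V_1,\ldots,V_k\in\Rep({}^LG)$ we have the following.
\begin{itemize}
\item[(H1)] $T_{V_1\otimes\cdots\otimes V_k}\simeq T_{V_k}\cdots T_{V_1}$.
The action of $W_F$ on the left is the diagonal restriction of the action
of $W_F^k$ on the right.
\item[(H2)] The isomorphism induced by a permutation of the tensor factors
is $W_F^k$-equivariant, if we permute the factors of $W_F^k$ in the same
way.
\end{itemize}
To see (H2), let $({}^LG)^k$ act on $V_i$ through its $i$-th factor. The
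permutation is then a morphism in $\Rep(({}^LG)^k)$.

Let $\infty$ be the point of the Fargues--Fontaine curve given by $\bC_p$.
For $V\in\Rep({}^LG)$, we have
$T_VA=p_{2\natural}(p_1^*A\otimes\cS'_V)$ by \cite[\S IX.2]{FS}. Here
$p_1,p_2$ are the two projections, both proper, from the stack of
modifications at $\infty$ bounded by a highest weight of $V$, and $\cS'_V$
is a bounded complex. Since $V\mapsto T_V$ is monoidal, $T_{V^\vee}$ is
left adjoint to $T_V$.

\section{Cohomology of moduli of local shtukas}\label{sec:coh}

Let $\Sht^V_{b,b'}$ be the space of modifications
$\sE_b\dashrightarrow\sE_{b'}$ bounded by a highest weight of $V$. For
fixed $b$, it is non-empty for only finitely many $b'$, because the fibers
of $p_1$ are quasi-compact. We put
\[
 \Phi^V_{b,b'}=i_{b'}^*T_Vi_{b!}\colon D(G_b(F))\to D(G_{b'}(F)).
\]
This functor carries an action of $W_F$ and preserves colimits. By base
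change, it is zero if $\Sht^V_{b,b'}$ is empty.

The map $h_b$ is cohomologically smooth of dimension
$N_b=\langle2\rho_G,\nu_b\rangle$. Its dualizing complex is
$\delta_b[2N_b]$ for a character $\delta_b$ of $G_b(F)$. In
\cite[\S3]{Ima}, the cohomology at level $K\subset G_b(F)$ is defined by
applying $\Phi^V_{b,b'}$ to the $!$-pushforward of $\Lambda$ along
$[*/K]\to\Bun_G^b$, which means the $\natural$-pushforward of the inverse
of the dualizing complex. As $h_{b\natural}$ is inverse to $h_b^*$, this
pushforward is $\delta_b^{-1}\otimes\Lambda[G_b(F)/K][-2N_b]$. In the limit
over $K$, the definition becomes
\begin{equation}\label{eq:def}
 \RGc(\Sht^V_{b,b'})=
 \Phi^V_{b,b'}\bigl(\delta_b^{-1}\otimes C_{\mathrm{c}}^\infty(G_b(F))\bigr)
 [-2N_b],
\end{equation}
where the functor is applied to the left regular representation, and
$G_b(F)$ acts on the result through right translation. If $b$ is basic,
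then $\delta_b=1$ and $N_b=0$.

The next lemma is an instance of the Eilenberg--Watts theorem
(cf.\ \cite{Wat}).

\begin{lem}\label{lem:kernel}
For $M\in D(G_b(F))$, there is a natural $W_F$-equivariant isomorphism
\[
 \bigl(M\otimes\RGc(\Sht^V_{b,b'})\otimes\delta_b\bigr)
 \otimes^{\bL}_{G_b(F)}\Lambda[2N_b]\simeq\Phi^V_{b,b'}(M).
\]
\end{lem}
\begin{proof}
Put $H=G_b(F)$ and $\Psi(M)=\Phi^V_{b,b'}(\delta_b^{-1}\otimes M)[-2N_b]$.
After twisting and shifting $M$, the claim reads
\[
 \bigl(M\otimes\Psi(C_{\mathrm{c}}^\infty(H))\bigr)\otimes^{\bL}_H\Lambda
 \simeq\Psi(M).
\]
The representations $\Lambda[H/K]$, for $K$ open and pro-$p$, are compact
projective generators. We have $M^K=R\Hom_H(\Lambda[H/K],M)$ and
$\Psi(C_{\mathrm{c}}^\infty(H))^K=\Psi(\Lambda[H/K])$. Once a Haar measure
is fixed, the left hand side is the derived tensor product of these two
systems over the Hecke algebra, that is, over the category of the
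$\Lambda[H/K]$. Hence the evaluation maps
\[
 R\Hom_H(\Lambda[H/K],M)\otimes\Psi(\Lambda[H/K])\to\Psi(M)
\]
define a map from the left hand side to the right hand side, natural in
$M$ and in $\Psi$. It is an isomorphism for $M=\Lambda[H/K]$ by the Yoneda
lemma, and both sides commute with shifts and colimits.
\end{proof}

\begin{cor}\label{cor:RHom}
If $b$ is basic and $\pi$ is an admissible representation of $G_b(F)$,
then
\[
 R\Hom_{G_b(F)}(\RGc(\Sht^V_{b,b'}),\pi)\simeq\Phi^V_{b,b'}(\pi^\vee)^\vee.
\]
\end{cor}
\begin{proof}
Write $\pi=(\pi^\vee)^\vee$, and use the tensor-Hom adjunction and Lemma
\ref{lem:kernel}.
\end{proof}

The following lemma serves only to show that the alternating sums in
Theorem \ref{thmi:formula} are finite.

\begin{lem}\label{lem:bdd}
The complex $\RGc(\Sht^V_{b,b'})$ is bounded.
\end{lem}
\begin{proof}
Pullbacks, tensor products and $\natural$-pushforwards of solid sheaves are
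right t-exact. So the functors $i_{c\sharp}$ and $i_{c!}$ are right t-exact,
and $T_V$ and $T_{V^\vee}$ raise degrees by at most some $r$. If $M$ is in
degree $0$, it follows that $\Phi^V_{b,b'}(M)$ is in degrees $\leq r$.

For an open pro-$p$ subgroup $K$ of $G_{b'}(F)$, we have
\[
 \Phi^V_{b,b'}(M)^K=R\Hom(X,i_{b!}M),\qquad
 X=T_{V^\vee}i_{b'\sharp}\Lambda[G_{b'}(F)/K].
\]
The object $X$ is in degrees $\leq r$ and is supported on a finite open
set $S$. If $c$ is a closed point of $S$, the cone of
$i_{c\sharp}i_c^*X\to X$ is in degrees $\leq r$ and is supported on
$S\setminus\{c\}$. By induction, $X$ is a successive extension of objects
$i_{c\sharp}M_c$ with $M_c$ in degrees $\leq r$. By adjunction,
$R\Hom(X,i_{b!}M)$ is in degrees $\geq-r$.
\end{proof}

\section{Formula on cohomology}\label{sec:formula}

Let $V_1,\ldots,V_m$, $b_0$, $b_m$ and $I$ be as in Theorem
\ref{thmi:formula}. We put $V=V_1\otimes\cdots\otimes V_m$.

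\begin{prop}\label{prop:decomp}
The complex $\RGc(\Sht^V_{b_0,b_m})$ has a finite filtration, equivariant
for $G_{b_0}(F)\times G_{b_m}(F)\times W_F$, with graded pieces
\[
 \Bigl(\bigotimes_{i=1}^m\RGc(\Sht^{V_i}_{b_{i-1},b_i})\otimes
 \bigotimes_{i=1}^{m-1}\delta_{b_i}\Bigr)
 \otimes^{\bL}_{\prod_{i=1}^{m-1}G_{b_i}(F)}
 \Lambda\Bigl[2\sum_{i=1}^{m-1}N_{b_i}\Bigr]
\]
for $(b_1,\ldots,b_{m-1})\in I$.
\end{prop}
\begin{proof}
By (H1), we have
$\Phi^V_{b_0,b_m}=i_{b_m}^*T_{V_m}\cdots T_{V_1}i_{b_0!}$. The values of
the functors $T_{V_k}\cdots T_{V_1}i_{b_0!}$ are all supported on one
finite open set. So we can insert the filtration of Lemma \ref{lem:cut}
between any two consecutive Hecke operators. This filters
$\Phi^V_{b_0,b_m}$, compatibly with $W_F$, by the composites
\[
 \Phi^{V_m}_{b_{m-1},b_m}\circ\cdots\circ\Phi^{V_1}_{b_0,b_1},
\]
which vanish for tuples outside $I$. Evaluate them at
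$\delta_{b_0}^{-1}\otimes C_{\mathrm{c}}^\infty(G_{b_0}(F))[-2N_{b_0}]$.
Then use \eqref{eq:def} for the innermost functor and Lemma
\ref{lem:kernel} for each of the others.
\end{proof}

With derived tensor products, this proof works over any
$\bZ_\ell[\sqrt q]$-algebra.

\begin{cor}\label{cor:formula}
Theorem \ref{thmi:formula} holds.
\end{cor}
\begin{proof}
The category $\Rep({}^LG)$ is semisimple and \eqref{eq:def} is additive in
$V$. Hence
\[
 \RGc(\Sht^V_{b_0,b_m})\simeq
 \bigoplus_U\Hom_{{}^LG}(U,V)\otimes\RGc(\Sht^U_{b_0,b_m}).
\]
Now take alternating sums in Proposition \ref{prop:decomp}, using the
K\"unneth formula and the spectral sequence for group homology. The shifts
are even. Only finitely many terms occur, by Lemma \ref{lem:bdd} and
because the smooth representations of a reductive $p$-adic group over
$\Lambda$ have finite homological dimension.
\end{proof}

\begin{rem}\label{rem:index}
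In \cite{Ima}, the decomposition of $V$ is written as a sum over Galois
orbits of dominant cocharacters $\lambda$. For split $G$, this is literally
our sum, with $U=r_\lambda$. Otherwise several irreducible $U$ can belong
to one orbit, as the irreducible representations of $Q$ do for $\lambda=0$,
and the sum has to be read as including all of them.
\end{rem}

\section{Permutations of legs}\label{sec:perm}

From now on, we work on $\Bun_{\GL_n}$. A representation $U$ of the dual
group $\GL_n$ has \emph{degree} $k$ if each scalar $z$ acts by $z^k$. For
$\varphi\colon W_F\to\GL_n(\Lambda)$, let $U_\varphi$ be the space $U$ with
$W_F$ acting through $\varphi$.

In this section, $\varphi$ is irreducible, $V$ is either the standard
representation or its dual, and $E=V_\varphi$. The map
$\Lambda[W_F]\to\End(E)$ is surjective by Burnside's theorem. We use only
the homotopy category of $\cD$, which is a $\Lambda$-linear additive
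category in which idempotents split.

\begin{defn}
An object $A$ of $\cD$ is of type $(V,\varphi)$ if the action
$\Lambda[W_F]\to\End(T_VA)$ factors through $\End(E)$.
\end{defn}

This property passes to direct summands. By (H2), it also passes from $A$
to $T_UA$ for any $U$.

\begin{prop}\label{prop:perm}
Let $A$ be of type $(V,\varphi)$, and let $U,U'$ be representations of the
same degree. Then there are an object $B$ of $\cD$ and $W_F$-equivariant
isomorphisms
\[
 T_UA\simeq B\otimes U_\varphi,\qquad T_{U'}A\simeq B\otimes U'_\varphi,
\]
where $W_F$ acts trivially on $B$.
\end{prop}
\begin{proof}
Let $k>n$. An element $s$ of $\Lambda[\fS_k]$ acts on $V^{\otimes k}$. We
write $T(s)$ for the induced endomorphism of $T_{V^{\otimes k}}A=T_V^kA$,
and $s_E$ for the action of $s$ on $E^{\otimes k}$.

The innermost copy of $W_F$ acts on $T_V^kA$ through $\End(E)$. By (H2),
so do the others. Thus $W_F^k$ acts through the matrix algebra
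$\End(E^{\otimes k})$, which is spanned by its image. If $B_k$ is the image
of an idempotent of rank one in this algebra, then
\[
 T_V^kA\simeq B_k\otimes E^{\otimes k},
\]
and the commutant of the algebra is $\End(B_k)$. For $s\in\fS_k$,
conjugation by $T(s)$ and by $1\otimes s_E$ have the same effect on the
algebra, again by (H2). Hence
\[
 T(s)=\varepsilon(s)\otimes s_E
\]
for a homomorphism $\varepsilon\colon\fS_k\to\Aut(B_k)$.

We show that $\varepsilon$ is trivial. Let $\fS_{n+1}\subset\fS_k$ permute
the first $n+1$ factors. Since $\bigwedge^{n+1}V=0$, we have
\begin{equation}\label{eq:anti}
 \sum_{s\in\fS_{n+1}}\mathrm{sgn}(s)\,\varepsilon(s)\otimes s_E=0.
\end{equation}
A basis $e_1,\ldots,e_n$ of $E$ gives a basis of $E^{\otimes k}$, which is
permuted by $\fS_{n+1}$. The stabilizer of the basis vector
\[
 (e_1\otimes e_1\otimes e_2\otimes\cdots\otimes e_n)\otimes
 e_1^{\otimes(k-n-1)}
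\]
is $\{1,(12)\}$. So the diagonal entry of \eqref{eq:anti} at this vector
reads $1-\varepsilon((12))=0$. The conjugates of $(12)$ generate $\fS_k$,
and therefore $\varepsilon=1$.

By Schur--Weyl duality, every irreducible summand $Y$ of $V^{\otimes k}$ is
isomorphic to the image of an idempotent $e\in\Lambda[\fS_k]$. Taking the
image of $T(e)=1\otimes e_E$, we get
\begin{equation}\label{eq:poly}
 T_YA\simeq B_k\otimes Y_\varphi .
\end{equation}
The same then holds for direct sums of such $Y$.

Finally, put $L=(\bigwedge^nV)^{\otimes r}$, with $r\geq2$ so large that
\eqref{eq:poly} applies to $U\otimes L$ and $U'\otimes L$, for a common
$k>n$. By \eqref{eq:poly} for $L\subset V^{\otimes nr}$, the group $W_F$
acts on $T_LA$ by the character $L_\varphi$. We cancel this character in
$T_UT_LA\simeq B_k\otimes U_\varphi\otimes L_\varphi$ and use (H2). The
result is $T_LT_UA\simeq B_k\otimes U_\varphi$, where $W_F$ now acts on
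the left through $T_U$ alone. The same holds for $U'$. So we can take
$B=T_{L^{-1}}B_k$.
\end{proof}

\section{Kottwitz conjecture}\label{sec:Kot}

For $d\in\bZ$, let $\sE_d$ be the semistable bundle of rank $n$ and degree
$d$, and let $G_d=\Aut(\sE_d)$. We use $d$ as an index in place of the
corresponding basic element. As in \cite{Ima} and \cite{FS}, the operator
$T_U$ raises the degree of bundles by the degree of $U$. For a discrete
parameter $\varphi$, let $\pi_d$ be the representation of $G_d$ given by
the local Langlands and Jacquet--Langlands correspondences.

Every inner form $G$ of $\GL_n$ comes from some $\sE_d$, and twisting by
$\sE_d$ identifies $\Bun_G$ and its Hecke operators with those of $\GL_n$
\cite[\S III.4.1, \S IX.7]{FS}. The parameter of $\pi_d^\vee$ is
$\varphi^\vee$, and $(U_{\varphi^\vee})^\vee\simeq U_\varphi$. Hence, by
Corollary \ref{cor:RHom}, the isomorphism \eqref{eq:K} for $\varphi^\vee$
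is the smooth dual of
\begin{equation}\label{eq:K'}
 \cH^*\bigl(\Phi^U_{d,d'}(\pi_d)\bigr)\simeq\pi_{d'}\boxtimes U_\varphi ,
\end{equation}
where $U=r_\mu$ has degree $d'-d$.

Let $V^+$ be the standard representation and $V^-$ its dual. We recall the
cohomology of the Lubin--Tate and Drinfeld towers.

\begin{thm}[Harris--Taylor, Boyer, Dat]\label{thm:LT}
Let $\varphi$ be discrete.
\begin{enumerate}
\item We have $\cH^*(\Phi^{V^\pm}_{0,\pm1}(\pi_0))\simeq
\pi_{\pm1}\boxtimes V^\pm_\varphi$.
\item If $\varphi$ is irreducible, this cohomology is in degree $0$, and
also $\Phi^{V^\pm}_{\mp1,0}(\pi_{\mp1})\simeq\pi_0\boxtimes V^\pm_\varphi$.
\end{enumerate}
\end{thm}

This is \cite[Th\'eor\`eme A, Th\'eor\`eme 4.1.2]{Dat}, written in terms of
Hecke operators as in the proof of \cite[Theorem IX.7.4]{FS}. The Satake
sheaf absorbs the usual shift and Tate twist. The two signs are exchanged
by $\sE\mapsto\sE^\vee$, which replaces $\varphi$ by $\varphi^\vee$.

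We also record the effect of twists. Tensoring with $\cO(1)$ identifies
$G_d$ with $G_{d+n}$, and $\Phi^U_{d,d'}$ with $\Phi^U_{d+n,d'+n}$. The
operator $T_{\det}$ is the pullback along $\sE\mapsto\sE(-\infty)$, and a
modification $\sE\dashrightarrow\sE'$ of degree $k$ satisfies
$\det\sE=(\det\sE')(-k\infty)$. By classical Lubin--Tate theory, which is
the case $n=1$ above, the pullback of a character $\chi$ of $F^\times$
along $\infty\mapsto\cO(-\infty)$ is the corresponding character $\chi$ of
$W_F$. The central character of $\pi_d$ corresponds to $\det\varphi$. So
the projection formula gives
\begin{align}
 \Phi^{U\otimes\det}_{d,d'+n}(\pi_d)&\simeq
 \Phi^U_{d,d'}(\pi_d)\otimes\det\varphi,\label{eq:tw1}\\
 \Phi^U_{d,d'}\bigl(\pi_d\otimes(\chi\circ\Nrd)\bigr)&\simeq
 \Phi^U_{d,d'}(\pi_d)\otimes
 \bigl((\chi\circ\Nrd)\boxtimes\chi^{d'-d}\bigr).\label{eq:tw2}
\end{align}

\begin{thm}\label{thm:cusp}
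Assume that $\varphi$ is irreducible, and that each of $d,d'$ is congruent
to $0$, $1$ or $-1$ modulo $n$. Then
$\Phi^U_{d,d'}(\pi_d)\simeq\pi_{d'}\boxtimes U_\varphi$ for every $U$ of
degree $d'-d$.
\end{thm}
\begin{proof}
By twisting, we may take $d,d'\in\{0,1,-1\}$. We put $A_d=i_{d!}\pi_d$.

A bundle containing $\sE_{-1}=\cO(-1/n)$ with colength one is trivial.
Indeed, a subbundle of positive degree would meet $\cO(-1/n)$ in a non-zero
subsheaf of degree $\geq0$. So $T_{V^+}A_{-1}$ is supported at $\sE_0$, and
dually so is $T_{V^-}A_1$. By Theorem \ref{thm:LT}, we obtain
\begin{equation}\label{eq:step}
 T_{V^\pm}A_{\mp1}\simeq A_0\otimes V^\pm_\varphi .
\end{equation}
Thus $A_{\mp1}$ is of type $(V^\pm,\varphi)$. So is $A_0$, being a summand
of $T_{V^\pm}A_{\mp1}$.

Write $d'-d=\pm k$ with $k\in\{0,1,2\}$, and put
$U'=(V^\pm)^{\otimes k}$. If we forget $W_F$, then
\[
 i_{d'}^*T_{U'}A_d\simeq\pi_{d'}^{\oplus n^k}.
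\]
This is clear for $k=0$. It is Theorem \ref{thm:LT} for $k=1$, and it
follows from \eqref{eq:step} and Theorem \ref{thm:LT} for $k=2$. Let $B$ be
given by Proposition \ref{prop:perm} for $A_d$, $U$ and $U'$. Then
$(i_{d'}^*B)^{\oplus n^k}\simeq\pi_{d'}^{\oplus n^k}$. Since $\pi_{d'}$ is
irreducible, this forces $i_{d'}^*B\simeq\pi_{d'}$. Hence
$i_{d'}^*T_UA_d\simeq\pi_{d'}\boxtimes U_\varphi$.
\end{proof}

\begin{cor}\label{cor:GL3}
Theorem \ref{thmi:GL3} holds, and so does its analogue for $\GL_2$.
\end{cor}
\begin{proof}
We check \eqref{eq:K'}. For $n\leq3$, the congruence condition in Theorem
\ref{thm:cusp} is always satisfied, which gives the first case. In the
other cases, \eqref{eq:tw1} reduces us either to the trivial $U$, where
there is nothing to prove, or to $d=0$ and $U=V^\pm$, which is Theorem
\ref{thm:LT}.
\end{proof}

\section{Non-cuspidal parameters}\label{sec:St}

Let $n=3$. A discrete parameter which is not irreducible is a twist of the
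special representation $\mathrm{Sp}_3$. This representation is self-dual
and indecomposable, with constituents $\Lambda(1)$, $\Lambda$ and
$\Lambda(-1)$. For $\varphi=\mathrm{Sp}_3$, the representation $\pi_d$ is
the Steinberg representation if $3\mid d$, and it is trivial otherwise.

\begin{prop}\label{prop:St}
Assume that $3\nmid d$. We put $d'=d\pm1$ and
$M=\Phi^{V^\pm}_{d,d'}(\Lambda)$.
\begin{enumerate}
\item If $3\nmid d'$, then $M$ has cohomology only in degrees $0$ and $2$,
and $G_{d'}$ acts trivially on it. We have $\cH^2(M)\simeq\Lambda(-1)$ and
an exact sequence
\[
 0\to\Lambda(1)\to\cH^0(M)\to\Lambda\to0 .
\]
\item If $3\mid d'$, then $\cH^2(M)$ is the trivial representation of
$\GL_3(F)$.
\end{enumerate}
\end{prop}
\begin{proof}
The fiber of $p_2$ over $\sE_{d'}$ is a projective plane $\bP$ over
$\bC_p$. Let $\Omega\subset\bP$ be the open locus where the modified bundle
is semistable. If $3\mid d'$, then $\Omega$ is Drinfeld's symmetric space
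and $M=\RGc(\Omega,\Lambda)(1)[2]$. So the second claim follows from
\cite{SS}; see also \cite[Th\'eor\`eme 4.1.2]{Dat}.

Assume that $3\nmid d'$. After twisting, and dualizing the bundles if
necessary, $\bP$ classifies the bundles containing $\cO(-2/3)$ with
colength one at $\infty$. Put $\sF=\cO(-2/3)(\infty)\simeq\cO(1/3)$. These
bundles are the preimages $\sE_L\subset\sF$ of the lines $L$ in the fiber of
$\sF$ at $\infty$. The bundle $\sE_L$ has degree $-1$ and its slopes lie in
$[-2/3,1/3]$. Hence it is $\cO(-1/3)$ for $L\in\Omega$, and
$\cO\oplus\cO(-1/2)$ for $L\notin\Omega$.

Let $Y$ be the space of non-zero global sections of $\sF$. The quotient
$Z=Y/F^\times$ is proper by \cite[Proposition II.2.16]{FS}. A non-zero
section does not vanish at $\infty$, because $H^0(\cO(-2/3))=0$. So
evaluation at $\infty$ defines a proper map $Z\to\bP$. Its geometric fiber
over $L$ is $(H^0(\sE_L)\setminus\{0\})/F^\times$, which is empty for
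$L\in\Omega$ and a point otherwise. For $R=\bZ/\ell^k\bZ$, proper base
change gives a distinguished triangle
\begin{equation}\label{eq:tri}
 \RGc(\Omega,R)\to R\Gamma(\bP,R)\to R\Gamma(Z,R)\to .
\end{equation}
The torsor $Y\to Z$ and the valuation $F^\times\to\bZ$ give a map
\begin{equation}\label{eq:val}
 R\oplus R[-1]=R\Gamma(\bZ,R)\to R\Gamma(Z,R).
\end{equation}
These constructions are functorial in the bundle and in the leg $\infty$.
So they are equivariant for $G_{d'}\times W_F$, with the trivial action on
the source of \eqref{eq:val}.

We apply \cite[Proposition II.2.2]{FS} to the unramified cubic extension of
$F$. It shows that $Y$ is a punctured perfectoid open disc, on which a
uniformizer of $F$ acts by $x\mapsto x^{q^3}$. Exhausting $Y$ by
$\cO_F^\times$-stable annuli, we see that its cohomology is free of rank
one in degrees $0$ and $1$ and zero otherwise. The uniformizer acts on
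$H^1(Y,R)$ by $q^3$, so $H^*(F^\times,H^1(Y,R))$ is killed by $q^3-1$.
Moreover, $H^{>0}(\cO_F^\times,R)$ is killed by $q-1$. By the
Hochschild--Serre spectral sequence, the groups $H^i(Z,R)$ are finite, and
the cohomology of the cone of \eqref{eq:val} is killed by a non-zero
integer independent of $k$.

Put $H^i=(\varprojlim_k\Hc^i(\Omega,\bZ/\ell^k\bZ))
\otimes_{\bZ_\ell}\Lambda$. In the limit, \eqref{eq:tri} yields
\[
 0\to\Lambda\to H^2\to\Lambda(-1)\to0,\qquad H^4\simeq\Lambda(-2),\qquad
 H^i=0\quad(i\neq2,4).
\]
The group $G_{d'}$ acts trivially on the three constituents. It commutes
with a Frobenius element, whose eigenvalues are distinct, so it acts
trivially on each $H^i$.

It remains to see that $\cH^i(M)\simeq H^{i+2}(1)$. Let $M_0$ be defined in
the same way as $M$, with coefficients in $\Lambda_0=\bZ_\ell[\sqrt q]$.
Then $M=M_0\otimes_{\Lambda_0}\Lambda$, and the derived reduction of $M_0$
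modulo $\ell^k$ is $\RGc(\Omega,\Lambda_0/\ell^k)(1)[2]$ by
\cite[Proposition VII.5.2]{FS}. Hecke operators preserve the class of
sheaves whose stalks have perfect invariants under all open pro-$p$
subgroups $K$ \cite[Proposition VII.7.9, Theorem IX.2.2]{FS}. So $M_0^K$ is
perfect, and it is the derived limit of its reductions. This gives
$\cH^i(M)^K\simeq H^{i+2}(1)$ for all $K$, as required.
\end{proof}

\begin{cor}\label{cor:false}
Theorem \ref{thmi:false} holds.
\end{cor}
\begin{proof}
By \eqref{eq:tw1} and \eqref{eq:tw2}, we may take $r_\mu=V^\pm$ and
$\varphi=\mathrm{Sp}_3$. By Corollary \ref{cor:RHom}, the left hand side of
\eqref{eq:K} is the smooth dual of $\cH^*(M)$, with $M$ as in Proposition
\ref{prop:St}. If $G_b$ is not split, it has the constituents of
$\mathrm{Sp}_3$, but it is a direct sum of representations of dimensions
$1$ and $2$. If $G_b$ is split, it contains the trivial representation of
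$\GL_3(F)$, while the right hand side is a multiple of the Steinberg
representation.
\end{proof}

\begin{rem}
The discrepancy with \cite[Theorem 2]{Ima} can be traced to the reduction
to $\kappa(b)=0$ in the second case of \cite[Theorem 7.5]{Ima}. The duality
morphism exchanges the two groups along with the two bundles. Hence it does
not turn $R\Hom$ over the unit group of a division algebra into $R\Hom$
over $\GL_n(F)$.
\end{rem}

\end{document}
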